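\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\aA}{{\mathcal{A}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\dD}{{\mathcal{D}}}
\newcommand{\oO}{{\mathcal{O}}}
\newcommand{\sA}{{\mathscr{A}}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{LEM}{Lemma}[section]
\newtheorem{THM}[LEM]{Theorem}
\newtheorem{PROP}[LEM]{Proposition}
\newtheorem{COR}[LEM]{Corollary}
\theoremstyle{definition}
\newtheorem{EXM}[LEM]{Example}

\begin{document}

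\title{Torelli theorems for null categories via Arf towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a proper birational morphism of smooth surfaces is determined by its triangulated null category, considered as a category over the base. Without the action of the base, the triangulated null category still determines the abelian one, and hence the weighted dual graph. Its complete invariant is a tower of finite dimensional commutative algebras. For a sufficiently long resolution of a curve singularity, this invariant amounts to the Arf closure of the curve. We also characterize intrinsically the highest weight categories attached to sequences of point blow-ups of smooth varieties. The proofs go through a generic deformation of the category, which is governed by a moment graph.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

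Let $f\colon X\to Y$ be a proper birational morphism of smooth surfaces. The difference between the derived categories of $X$ and $Y$ is measured by the triangulated and the abelian null categories
$$
\cC_f=\{E\in \dD^b(X)\,|\,Rf_*E=0\},\qquad \sA_f=\cC_f\cap \Coh(X).
$$
Bodzenta and Bondal proved in \cite{BB2} that $\sA_f$ is a highest weight category in the sense of \cite{CPS} and that $\cC_f\simeq \dD^b(\sA_f)$. They computed its standard, costandard and tilting objects, and proposed this class of highest weight categories for further study.

These categories and their relatives have appeared in several places. Rains \cite{Rai} studied the objects of $\sA_f$ under the name of invisible sheaves. Quasi-hereditary algebras were attached to rational surfaces by Hille and Perling \cite{HPe}, and relative tilting generators for $f$ were constructed in \cite{BB1}. For chains of curves, the algebras were analysed by Hille and Ploog \cite{HPl} and by Kalck and Karmazyn \cite{KK}. Admissible subcategories supported on exceptional curves are the subject of \cite{Pir,Kri}.

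In this paper we determine what the null category remembers about the morphism. The analogous question for threefold flops is the conjecture of Donovan and Wemyss on contraction algebras, see \cite{DW,Aug,JKM}. For surfaces, the Grothendieck group of $\cC_f$ with its Euler form sees only the number of blow-ups. The method of Bondal and Orlov \cite{BO} is not available either: $\cC_f$ contains no skyscraper sheaves, and $\omega_X$ may have degrees of both signs on the exceptional curves. Nevertheless, we have

\begin{THM}(Theorem \ref{thm_torelli})\label{intro_torelli}
Let $f\colon X\to Y$ and $\wt f\colon \wt X\to Y$ be proper birational morphisms of smooth surfaces. If there is a $Y$-linear exact equivalence $\cC_f\simeq \cC_{\wt f}$, then $X$ and $\wt X$ are isomorphic over $Y$.
\end{THM}

Here $Y$-linearity only means that the equivalence commutes with the multiplication of morphisms by germs of functions on $Y$. No enhancement is involved.

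If the action of $Y$ is forgotten, some information is lost, for instance the cross-ratio of four points blown up on one exceptional curve. To say exactly what remains, consider the set $K$ of infinitely near points blown up by $f$. For $p\in K$, let $D_p$ be the sum of the total transforms of the exceptional curves of $p$ and of all points of $K$ infinitely near to $p$. The algebras $H^0(\oO_{D_p})$ are built one from another by a simple recursive rule. We call a system of algebras obeying this rule an \emph{Arf tower} (Section \ref{ssec_towers}).

\begin{THM}(Theorem \ref{thm_absolute})\label{intro_absolute}
For proper birational morphisms $f\colon X\to Y$ and $\wt f\colon \wt X\to \wt Y$ of smooth surfaces, the following conditions are equivalent:
\begin{enumerate}
\item the triangulated categories $\cC_f$ and $\cC_{\wt f}$ are equivalent;
\item the abelian categories $\sA_f$ and $\sA_{\wt f}$ are equivalent;
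\item the Arf towers of $f$ and $\wt f$ are isomorphic.
\end{enumerate}
In particular, $\cC_f$ determines the weighted dual graph of $f$.
\end{THM}

The name of the towers comes from the following relation with the theory of Arf rings \cite{Arf,Lip}. For a reduced germ of a curve $C\subset Y$, let $f_N$ be the composite of $N$ rounds of blow-ups, each round being centred at all points of the strict transform of $C$ over the origin.

\begin{THM}(Theorem \ref{thm_curves})
Let $C$ and $\wt C$ be reduced plane curve singularities with delta invariants at most $\delta$, and let $N>3\delta$. Then $\cC_{f_N}\simeq \cC_{\wt f_N}$ if and only if $C$ and $\wt C$ have isomorphic Arf closures.
\end{THM}

It follows that null categories with a fixed dual graph can have moduli (Example \ref{exm_moduli}). We also describe the Ringel dual of $\sA_f$ in terms of modules over an Arf ring (Proposition \ref{prop_auslander}).

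Finally, we identify the highest weight categories which occur. It is natural here to allow any composite $f$ of point blow-ups of a smooth variety of dimension at least two. Such an $f$ defines a highest weight category $\sA_f^\circ\subset \Coh(X)$, which is $\sA_f$ in the case of surfaces.

\begin{THM}(Theorem \ref{thm_characterization})
A highest weight category is of the form $\sA^\circ_f$ if and only if
\begin{itemize}
\item $\Ext^2(\Delta_p,\Delta_q)=0=\Ext^2(\nabla_p,\nabla_q)$ for all weights $p,q$, and
\item there is a forest order on the weights such that the multiplicities of $\Delta_q$ and of $\nabla_q$ in the indecomposable tilting object $T_p$ are $1$ for $q\preceq p$ and $0$ otherwise.
\end{itemize}
\end{THM}

We call such categories \emph{arborescent}. The main step of the paper is Theorem \ref{thm_derived}, which says that derived equivalent arborescent categories are equivalent. A derived equivalence need not preserve the hearts, as spherical twists in $(-2)$-curves show, and we do not classify the equivalences. Instead, we deform one of the categories generically and carry the deformation across the equivalence by Rickard's lifting theorem. The centre of the deformed category is the structure algebra of a moment graph. The tower is recovered from the graph by removing its vertices one at a time, and an argument of Jordan--H\"older type shows that the special fibre does not depend on the order of removal.

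The use of deformed centres and moment graphs is borrowed from the theory of category $\oO$ and from equivariant cohomology \cite{Soe,GKM,Fie}. The recursive description of algebras in Section \ref{ssec_families} is in the spirit of \cite{MV,DR}.

\vspace{0.3cm}
\noindent
\textbf{Notations.}
The base field $\kk$ is algebraically closed, of any characteristic. All categories, functors and ring homomorphisms are $\kk$-linear. The letter $O$ stands for a complete local noetherian commutative $\kk$-algebra with maximal ideal $\fm$ and residue field $\kk$. \emph{Reduction} means $-\otimes_O\kk$. We write $\dD^b(X)$ for $\dD^b(\Coh(X))$ and $K^b$ for the bounded homotopy category.

A \emph{forest} is a finite poset $K$ in which $\{p\,|\,p\succeq q\}$ is a chain for every $q$. Its maximal elements are called \emph{roots}. We write $q\lessdot p$, and call $q$ a \emph{child} of $p$, if $p$ covers $q$. We put $K_p=\{q\in K\,|\,q\preceq p\}$.

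\section{Preliminaries}

We collect the facts that we need about tilting objects, about deformations of derived equivalences and about the Arf closure.

\subsection{Tilting objects in highest weight categories}\label{ssec_tilting}

Let $\aA$ be a highest weight category with finitely many weights, standard objects $\Delta_p$ and costandard objects $\nabla_p$. An object is \emph{tilting} if it has both a $\Delta$-filtration and a $\nabla$-filtration. The following facts can be found in \cite{Rin}.

An object $N$ has a $\nabla$-filtration if and only if $\Ext^1(\Delta_p,N)=0$ for all $p$. If $M$ has a $\Delta$-filtration and $N$ has a $\nabla$-filtration, then $\Ext^{>0}(M,N)=0$ and
\begin{equation}\label{eqtn_hom}
\dim \Hom(M,N)=\sum_r (M:\Delta_r)(N:\nabla_r).
\end{equation}
For every weight $p$ there is a unique indecomposable tilting object $T_p$ of highest weight $p$. It admits a monomorphism $\Delta_p\to T_p$ with $\Delta$-filtered cokernel and an epimorphism $T_p\to \nabla_p$ with $\nabla$-filtered kernel. A tilting object is determined by its $\Delta$-multiplicities, and also by its $\nabla$-multiplicities. For $T=\bigoplus T_p$, the natural functor $K^b(\add T)\to \dD^b(\aA)$ is an equivalence. The category of modules over $\End(T)$ is the Ringel dual of $\aA$.

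We shall use two results from \cite{BB2}.

\begin{THM}\cite[Theorem 1.3, Corollary 3.6]{BB2}\label{thm_BB}
\begin{enumerate}
\item Suppose that an exceptional sequence $(E_i)$ and its left dual $(F_i)$ lie in the heart of a $t$-structure. Then the $t$-structure restricts to $\langle E_i\rangle$, and the restricted heart is highest weight, with standard objects $E_i$ and costandard objects $F_i$.
\item For a highest weight category $\aA$, the standard $t$-structure on $\dD^b(\aA)$ is glued along the sequence of standard objects. In particular, it is determined by these objects.
\end{enumerate}
\end{THM}

Recall that the objects $F_j\in\langle E_i\rangle$ are characterized by the property that $\Hom^\bullet(E_i,F_j)$ is $\kk$ in degree zero for $i=j$ and vanishes for $i\neq j$.

\subsection{Lifting of tilting complexes}

\begin{THM}[Rickard]\label{thm_Rickard}
Let $\Lambda$ be an $O$-algebra which is free of finite rank over $O$, and let $P_0$ be a tilting complex over its reduction. Then $P_0$ is the reduction of a tilting complex $P$ over $\Lambda$. The algebra $\End(P)$ is free of finite rank over $O$, and its reduction is $\End(P_0)$. The action of central elements of $\Lambda$ on $P$ gives an isomorphism from the centre of $\Lambda$ onto the centre of $\End(P)$.
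\end{THM}

The lifting statements are proved in \cite[Section 3]{Ric3}. For the centre, see \cite[Proposition 9.2]{Ric1} and \cite[Section 2]{Ric2}.

\subsection{The Arf closure}\label{ssec_arf}

Let $B$ be the complete local ring of a reduced curve, with maximal ideal $\fm_B$ and normalization $\ol B$. Choose $x\in \fm_B$ which generates $\fm_B\ol B$. The blow-up $B^1=B[\fm_B/x]$ is a finite product of local rings of the same kind, and $B^1\neq B$ unless $B$ is regular. The \emph{Arf closure} is the subring of $\ol B$ given recursively by
\begin{equation}\label{eqtn_arf}
\Arf(B)=\kk+x\cdot \Arf(B^1).
\end{equation}
Here $\Arf$ is applied to products factor by factor, and $\Arf(B)=B$ for regular $B$. It is the smallest Arf ring between $B$ and $\ol B$, see \cite{Arf,Lip}, but we shall only use the description \eqref{eqtn_arf}.

In \eqref{eqtn_arf} one can replace $x$ by any generator of the ideal $\fm_BB^1$ of $B^1$. The maximal ideal of $\Arf(B)$ is $x\Arf(B^1)$. Hence the blow-up of $\Arf(B)$ is $\Arf(B^1)$.

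\section{Highest weight categories via Arf towers}

We introduce Arf towers and show that they encode certain additive categories. Then we attach a tower to every arborescent highest weight category and check that it determines the category.

\subsection{Arf towers}\label{ssec_towers}

An \emph{Arf tower} over $O$, indexed by a forest $K$, consists of commutative $O$-algebras $Z_p$ and elements $\epsilon_p$, for $p\in K$, subject to the following rule. Put $Z'_p=\prod_{q\lessdot p}Z_q$, which is the zero ring if $p$ has no children. Then $\epsilon_p$ lies in the Jacobson radical of $Z'_p$, and
$$
Z_p=O\oplus Z'_pe_p,\qquad (ae_p)(be_p)=(ab\,\epsilon_p)e_p,
$$
where $Z'_pe_p$ is a copy of $Z'_p$. Thus $Z_p$ is a local algebra, free of rank $|K_p|$ over $O$. The product $Z$ of the algebras $Z_p$ over all roots $p$ is the \emph{top algebra} of the tower.

An \emph{isomorphism} of towers consists of an isomorphism $p\mapsto \wt p$ of forests and of $O$-algebra isomorphisms $\phi_p\colon Z_p\to \wt Z_{\wt p}$ such that
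\begin{equation}\label{eqtn_iso}
\phi'_p(\epsilon_p)=c_p\,\wt\epsilon_{\wt p},\qquad \phi_p(ae_p)=c_p\,\phi'_p(a)\,\wt e_{\wt p}
\end{equation}
for some units $c_p\in \wt Z'_{\wt p}$. Here $\phi'_p=\prod_{q\lessdot p}\phi_q$.

There are algebra homomorphisms
$$
\chi_p\colon Z_p\to O,\ \ \lambda+ae_p\mapsto \lambda,\qquad
\rho_p\colon Z_p\to Z'_p,\ \ \lambda+ae_p\mapsto \lambda+a\epsilon_p,
$$
which commute with isomorphisms of towers. By composing the maps $\rho$ we get homomorphisms $Z\to Z_p\to Z_q$ for $q\preceq p$. In this way we regard $\chi_q$ as a character of $Z$, and of $Z_p$ and $Z'_p$ for $p\succ q$. The elements
$$
a_{pq}=\chi_q(\epsilon_p)\in \fm,\qquad q\prec p,
$$
are called the \emph{labels} of the tower.

Applying the maps $a\mapsto ae_s$ repeatedly to the unit of $Z_r$, we get an element $b_r$ of $Z'_p$, for every $p\succ r$, and of $Z$. The elements $b_r$ form $O$-bases of these algebras. In $Z'_p$ we have
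\begin{equation}\label{eqtn_basis}
\chi_q(b_r)=\prod_{r\prec s\prec p}a_{sq}\quad\textrm{if } q\preceq r,\qquad \chi_q(b_r)=0\quad\textrm{otherwise}.
\end{equation}
The same formula holds in $Z$, with the product taken over all $s\succ r$.

\begin{LEM}\label{lem_disc}
The discriminant of the $O$-algebra $Z$ is $\prod_{q\prec p}a_{pq}^2$, up to a unit.
\end{LEM}
\begin{proof}
An element $z\in Z_p$ acts on the ideal $Z'_pe_p$ through $\rho_p(z)$ and on the quotient through $\chi_p(z)$. By induction, the trace of $Z$ over $O$ is $\sum_q\chi_q$. Hence the discriminant is the square of $\det(\chi_q(b_r))$. This matrix is triangular, with diagonal entries $\prod_{s\succ q}a_{sq}$.
\end{proof}

\subsection{Arborescent families}\label{ssec_families}

Let $(T_p)_{p\in K}$ be objects of an $O$-linear additive category, indexed by a forest. Put $T'_p=\bigoplus_{q\lessdot p}T_q$ and $T=\bigoplus_p T_p$. We say that these objects, together with morphisms
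$$
u_p\colon T_p\to T'_p,\qquad v_p\colon T'_p\to T_p,
$$
form an \emph{arborescent family} if
\begin{itemize}
\item[(T1)] $\Hom(T_p,T_q)=0$ for incomparable $p$ and $q$;
\item[(T2)] for $q\prec p$, composition with $u_p$ and with $v_p$ gives bijections
$$
\Hom(T'_p,T_q)\to \Hom(T_p,T_q),\qquad \Hom(T_q,T'_p)\to \Hom(T_q,T_p);
$$
\item[(T3)] the map $O\oplus \End(T'_p)\to \End(T_p)$, $(\lambda,a)\mapsto \lambda+v_pau_p$, is bijective;
\item[(T4)] $u_pv_p$ lies in the Jacobson radical of $\End(T'_p)$.
\end{itemize}
By induction, all the modules $\Hom(T_p,T_q)$ are then free of finite rank over $O$.

\begin{PROP}\label{prop_family}
Let $(T_p)$ be an arborescent family.
\begin{enumerate}
\item The algebras $Z_p=\End(T_p)$ form an Arf tower, with $\epsilon_p=u_pv_p$ and $ae_p=v_pau_p$.
\item An isomorphism between the towers of two arborescent families extends to an equivalence between the categories of finite direct sums of their members, which takes $u_p$ to $c_p\wt u_{\wt p}$ and $v_p$ to $\wt v_{\wt p}$.
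\item The centre of $\End(T)$ is the top algebra $Z$, acting on $T_p$ via $Z\to Z_p$.
\end{enumerate}
\end{PROP}
\begin{proof}
By (T1), $\End(T'_p)=\prod_{q\lessdot p}\End(T_q)$. So (1), including commutativity, follows by induction from (T3), (T4) and the equality $(v_pau_p)(v_pbu_p)=v_p(a\epsilon_pb)u_p$.

We prove (2) by induction on $|K|$. Let $p$ be a root and let $U$ be a direct sum of objects $T_q$ with $q\neq p$. An element of a forest which is incomparable with $p$ is incomparable with the children of $p$. Hence, by (T1)--(T3), morphisms $T_p\to U$, $U\to T_p$ and $T_p\to T_p$ have unique presentations as $au_p$, $v_pa$ and $\lambda+v_pau_p$ respectively, where $a$ is a morphism between sums of objects $T_q$ with $q\neq p$. All composites of such morphisms are computed by the rule $u_pv_p=\epsilon_p$. By the first equality in \eqref{eqtn_iso}, the assignment $u_p\mapsto c_p\wt u_{\wt p}$, $v_p\mapsto \wt v_{\wt p}$ respects this rule, so it extends the equivalence constructed for $K\setminus\{p\}$. By the second equality, the extension induces $\phi_p$ on $\End(T_p)$.

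The same description shows that the components of the $u_p$ and $v_p$ generate all morphisms. Thus a central element of $\End(T)$ is a family $z_p\in Z_p$ which commutes with all $u_p$ and $v_p$. We have $u_pz_p=\rho_p(z_p)u_p$ and $z_pv_p=v_p\rho_p(z_p)$. In view of (T2), the family is central if and only if $\rho_p(z_p)=(z_q)_{q\lessdot p}$ for all $p$. This gives (3).
\end{proof}

Arborescent families are stable under deformation.

\begin{LEM}\label{lem_deform}
Let $(T_p)$ be an arborescent family over $\kk$. Let $\Lambda$ be an $O$-algebra, free of finite rank, with reduction $\End(T)$. Then $\Lambda$ is the endomorphism algebra of an arborescent family over $O$ whose reduction is the given one.
\end{LEM}
\begin{proof}
As $O$ is complete, the projectors onto the summands $T_p$ lift to orthogonal idempotents of $\Lambda$ with sum $1$. They define projective $\Lambda$-modules, and the modules of homomorphisms between these are free over $O$, with reductions $\Hom(T_p,T_q)$. Choose any lifts of $u_p$ and $v_p$. Conditions (T1)--(T3) hold by Nakayama's lemma, and (T4) can be checked after reduction.
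\end{proof}

\begin{LEM}\label{lem_exist}
Let $O$ be a domain. Every Arf tower over $O$ with non-zero labels is the tower of an arborescent family.
\end{LEM}
\begin{proof}
Take the $Z$-modules $T_p=Z_p$, with $u_p=\rho_p$ and $v_p(a)=ae_p$. Then $u_pv_p=\epsilon_p$, and $v_pau_p$ is the multiplication by $ae_p$. Let $F$ be the fraction field of $O$. By \eqref{eqtn_basis}, the characters identify $Z\otimes F$ with $F^K$ and $Z_p\otimes F$ with its quotient $F^{K_p}$. This implies (T1). It also shows that, for $q\preceq p$, a homomorphism $Z_p\to Z_q$ of $Z$-modules is determined by the image of $1$. So $\Hom_Z(Z_p,Z_q)=Z_q$, which gives (T3) and the first half of (T2). For $q\prec p$, any homomorphism $Z_q\to Z_p$ takes values in $\ker\chi_p=v_p(Z'_p)$. This gives the second half.
\end{proof}

\subsection{Arborescent highest weight categories}

We call a highest weight category \emph{arborescent} if $\Ext^2(\Delta_p,\Delta_q)=0=\Ext^2(\nabla_p,\nabla_q)$ for all $p,q$, and the set $K$ of weights has a structure of a forest such that
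$$
(T_p:\Delta_q)=(T_p:\nabla_q)=\left\{\begin{array}{ll}1,&\textrm{if } q\preceq p,\\ 0,&\textrm{otherwise.}\end{array}\right.
$$

\begin{PROP}\label{prop_arb}
\begin{enumerate}
\item In an arborescent category there are exact sequences
\begin{equation}\label{eqtn_seq}
0\to \Delta_p\to T_p\xrightarrow{u_p}T'_p\to 0,\qquad 0\to T'_p\xrightarrow{v_p}T_p\to \nabla_p\to 0.
\end{equation}
They make $(T_p)$ an arborescent family.
\item Conversely, suppose that the weights of a highest weight category form a forest, and that some objects $T_p$ fit into sequences \eqref{eqtn_seq} with all $u_pv_p$ nilpotent. Then the category is arborescent and the $T_p$ are its indecomposable tilting objects.
\item Arborescent categories with isomorphic towers are equivalent as highest weight categories.
\end{enumerate}
\end{PROP}
\begin{proof}
Suppose first that objects $T_p$ and sequences \eqref{eqtn_seq} are given. By induction, the $T_p$ are tilting and have the multiplicities displayed above. Formula \eqref{eqtn_hom} gives (T1). It also gives $\Hom(\Delta_p,T_q)=0=\Hom(T_q,\nabla_p)$ for $q\prec p$, which implies (T2). The restriction $\End(T_p)\to \Hom(\Delta_p,T_p)=\kk$ is non-zero on the identity, and its kernel is $\Hom(T'_p,T_p)u_p=v_p\End(T'_p)u_p$. So (T3) holds. Moreover, $\Ext^2(\Delta_q,\Delta_p)$ lies between the zero groups $\Ext^1(\Delta_q,T'_p)$ and $\Ext^2(\Delta_q,T_p)$, and dually for costandard objects. If the $u_pv_p$ are nilpotent, then the algebras $\End(T_p)$ are local by (T3). This proves (2).

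Now let the category be arborescent. The object $T_p/\Delta_p$ is $\Delta$-filtered and $\Ext^1(\Delta_q,T_p/\Delta_p)\cong\Ext^2(\Delta_q,\Delta_p)=0$ for all $q$. Hence it is tilting. It has the same $\Delta$-multiplicities as $T'_p$, so it is isomorphic to $T'_p$. The second sequence is obtained dually. We have seen that (T1)--(T3) follow. If the component of $u_pv_p$ in the local algebra $\End(T_q)$ were invertible, then $T_q$ would be a direct summand of $T_p$. So (T4) holds, and (1) is proved.

By Proposition \ref{prop_family}(2), an isomorphism of towers gives an equivalence $K^b(\add T)\simeq K^b(\add\wt T)$. It takes the complex $T_p\to T'_p$, which represents $\Delta_p$, to a complex representing $\wt\Delta_{\wt p}$. By Theorem \ref{thm_BB}(2), it identifies the hearts. This proves (3).
\end{proof}

By the \emph{tower of an arborescent category} we mean the tower of the family $(T_p)$. Another choice of the sequences \eqref{eqtn_seq} changes $u_p$ and $v_p$ by automorphisms of $T'_p$, and so gives an isomorphic tower.

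\section{Derived invariance of the tower}

In this section we prove that the tower of an arborescent category depends only on its derived category. First we deform an arbitrary tower to a generic one. Then we describe generic towers by means of moment graphs.

\subsection{Generic deformations}

Let $O$ be a ring of formal power series over $\kk$. We call a tower over $O$ \emph{generic} if its labels are pairwise non-associate prime elements.

\begin{LEM}\label{lem_generic}
Every Arf tower over $\kk$ is the reduction of a generic tower.
\end{LEM}
\begin{proof}
Write the elements $\epsilon_p$ of the given tower as $\sum_{r\prec p}\gamma_{pr}b_r$, with $\gamma_{pr}\in\kk$. Let $O=\kk[[t_{pr}\,|\,r\prec p]]$, and define a tower over $O$ recursively by
$$
\epsilon_p=\sum_{r\prec p}(\gamma_{pr}+t_{pr})b_r .
$$
By \eqref{eqtn_basis} and induction, $a_{pq}$ involves only the variables $t_{sr}$ with $q\preceq r\prec s\preceq p$, and
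$$
\frac{\partial a_{pq}}{\partial t_{pr}}=\prod_{r\prec s\prec p}a_{sq}\qquad\textrm{for } q\preceq r\prec p.
$$
If $r$ is the child of $p$ with $r\succeq q$, this derivative is $1$. Hence $a_{pq}\in\fm\setminus\fm^2$, and $a_{pq}$ is prime.

Suppose that $a_{pq}$ and $a_{p'q'}$ are associate. If a variable $t$ does not occur in $a_{p'q'}$, then $a_{pq}$ divides $\partial a_{pq}/\partial t$. If $p\neq p'$, we may assume that $p\not\preceq p'$. Taking $t=t_{pr}$ for the child $r$ as above, we find that $a_{pq}$ divides $1$, which is absurd. If $p=p'$ and $q\neq q'$, we may assume that $q'\not\preceq q$. Taking $t=t_{pq}$, we find that $a_{pq}$ divides $\prod_{q\prec s\prec p}a_{sq}$. This contradicts the previous case.
\end{proof}

\subsection{Moment graphs and their dismantlings}

By a \emph{moment graph} we mean a finite simple graph whose edges $\{p,q\}$ are labelled by pairwise distinct non-zero principal prime ideals $(a_{pq})$ of $O$. The \emph{structure algebra} of a set $S$ of vertices is
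$$
Z(S)=\{z\in O^S\,|\,z_p\equiv z_q \bmod a_{pq}\textrm{ for all edges }\{p,q\}\subset S\}.
$$

\begin{LEM}\label{lem_graph}
A moment graph with the set of vertices $S$ is determined by the subalgebra $Z(S)\subset O^S$. Namely, for $p\neq q$ and a prime element $\pi$, the congruence $z_p\equiv z_q \bmod\pi$ holds on $Z(S)$ if and only if $\{p,q\}$ is an edge with label $(\pi)$.
\end{LEM}
\begin{proof}
Suppose that the congruence holds. Consider the element of $Z(S)$ whose component at $p$ is the product of the labels of all edges at $p$, and whose other components vanish. It shows that $(\pi)$ labels an edge at $p$. Similarly, $(\pi)$ labels an edge at $q$. As the labels are distinct, these two edges coincide. The converse is clear.
\end{proof}

We call $p\in S$ an \emph{apex} of $S$ if it is adjacent to all other vertices of $S$ and there exists $w\in Z(S)$ such that $w_q-w_p$ generates $(a_{pq})$ for every $q\in S\setminus p$. Such a $w$ is a \emph{witness}. Witnesses restrict to subsets, so an apex of $S$ is an apex of every subset of $S$ which contains it.

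\begin{LEM}\label{lem_apex}
Let $p$ be an apex of $S$ with witness $w$, and put $\alpha=w-w_p$. Then
$$
Z(S)=O\oplus Z(S\setminus p)\,\alpha,
$$
where $y\alpha$, for $y\in Z(S\setminus p)$, is extended by zero to $p$.
\end{LEM}
\begin{proof}
The right hand side is contained in $Z(S)$. Let $z\in Z(S)$ with $z_p=0$. Then $z_q=y_q\alpha_q$ for unique $y_q\in O$, $q\neq p$. For an edge $\{q,r\}\subset S\setminus p$, we have $z_q\equiv z_r$ and $\alpha_q\equiv\alpha_r$ modulo $a_{qr}$. Hence $a_{qr}$ divides $(y_q-y_r)\alpha_q$. Since $\alpha_q$ is a prime which is not associate to $a_{qr}$, we get $y\in Z(S\setminus p)$.
\end{proof}

A \emph{dismantling} of $S$ is a forest order on $S$ such that two vertices are adjacent if and only if they are comparable, and every $p$ is an apex of $S_p=\{q\,|\,q\preceq p\}$. The restriction of a dismantling to a subset is a dismantling.

A dismantling defines an Arf tower over $O$ with top algebra $Z(S)$. Indeed, put $Z_p=Z(S_p)$. There are no edges between the sets $S_q$ for different children $q$ of $p$, so $Z'_p=Z(S_p\setminus p)$. Choose a witness for $p$ and apply Lemma \ref{lem_apex}, putting $ye_p=y\alpha$ and $\epsilon_p=\alpha|_{S_p\setminus p}$. By the same lemma, a change of the witness multiplies $\alpha$ by a unit of $Z'_p$. So the identity maps give an isomorphism between the towers obtained from different witnesses.

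\begin{LEM}\label{lem_tower_graph}
Given a generic tower indexed by $K$, join the comparable elements of $K$ by edges with labels $(a_{pq})$. Then the order of $K$ is a dismantling of this moment graph, and the characters $\chi_q$ identify the given tower with the tower of the dismantling.
\end{LEM}
\begin{proof}
By induction, the characters identify $Z'_p$ with $Z(K_p\setminus p)$. The extension of $\epsilon_p$ by zero is a witness for $p\in K_p$. Lemma \ref{lem_apex} then identifies $Z_p$ with $Z(K_p)$.
\end{proof}

A moment graph may have many dismantlings. The difference between them disappears after reduction.

\begin{PROP}\label{prop_JH}
For any two dismantlings of $S$, there is an isomorphism between the reductions of their towers which is the identity on the top algebra $Z(S)\otimes_O\kk$.
\end{PROP}
\begin{proof}
Call two dismantlings \emph{equivalent} if such an isomorphism exists. We use induction on $|S|$. The trees of a dismantling are the connected components of the graph, so we may assume that $S$ is connected. Let $p$ and $p'$ be the roots of the two dismantlings.

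Suppose that $p=p'$, and use the same witness for $p$ in both towers. By induction, the two dismantlings of $S\setminus p$ are equivalent. The isomorphism is the identity on $Z(S\setminus p)\otimes\kk$, so it preserves the reduction of $\epsilon_p$. Hence it extends by the identity of $Z(S)\otimes\kk$.

Suppose that $p\neq p'$. Choose a dismantling of $S''=S\setminus\{p,p'\}$, for instance by restricting one of the given ones. Place $p'$ above all of $S''$, and $p$ above $p'$. This is a dismantling of $S$, because $p$ is an apex of $S$ and $p'$ is an apex of $S\setminus p$. Exchanging $p$ and $p'$ gives another one. By the previous case, it is enough to show that these two are equivalent.

For $q\neq p$, the map $w\mapsto (w_q-w_p)/a_{pq}\bmod\fm$ is a non-zero $\kk$-linear functional on $Z(S)$. The witnesses for $p$ are the elements on which none of these functionals vanishes, and similarly for $p'$. As $\kk$ is infinite, $p$ and $p'$ have a common witness $w$. Put $\alpha=w-w_p$ and $\beta=w-w_{p'}$, and use the same letters for their restrictions. The difference $\alpha-\beta$ is a constant in $\fm$. Hence $\alpha$ and $\beta$ have the same reduction in the structure algebra of every subset of $S$.

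Build both towers with the witness $w$ at $p$ and $p'$. Their algebras directly below the top are
$$
Z(S\setminus p)=O\oplus Z(S'')\beta\qquad\textrm{and}\qquad Z(S\setminus p')=O\oplus Z(S'')\alpha .
$$
They are defined by the elements $\beta$ and $\alpha$ of $Z(S'')$, which have the same reduction. So $\mu+y\beta\mapsto\mu+y\alpha$ extends the identity over $S''$ to an isomorphism of the reduced towers over $S\setminus p$ and $S\setminus p'$. This isomorphism takes the reduction of $\alpha$, which defines the last step of the first tower, to the reduction of $\beta$, which defines the last step of the second. Therefore it extends to the top algebras, by the formula
$$
\lambda+(\mu+y\beta)\alpha\ \longmapsto\ \lambda+(\mu+y\alpha)\beta .
$$
The two sides differ by $\mu(\alpha-\beta)\in\fm$. So this map reduces to the identity.
\end{proof}

\subsection{Derived equivalent arborescent categories are equivalent}

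Let $\aA$ be arborescent. By Proposition \ref{prop_family}(3), its top algebra acts on every object $E$ of $\dD^b(\aA)=K^b(\add T)$. We denote the action of an element $z$ by $z_E$.

\begin{THM}\label{thm_derived}
Let $\aA$ and $\wt\aA$ be arborescent highest weight categories, and let $\Phi\colon\dD^b(\aA)\to\dD^b(\wt\aA)$ be an exact equivalence. Then the towers of $\aA$ and $\wt\aA$ are isomorphic, and hence $\aA\simeq\wt\aA$ as highest weight categories.

Moreover, the isomorphism can be chosen so that the induced map $\phi$ of top algebras satisfies $\Phi(z_E)=\phi(z)_{\Phi(E)}$ for $E=\Phi^{-1}(\wt T)$ and all $z$.
\end{THM}
\begin{proof}
Let $K$ and $\wt K$ be the two forests, and let $n$ and $\wt n$ be their numbers of pairs $q\prec p$. By Lemma \ref{lem_generic}, the tower of $\aA$ is the reduction of a generic tower over a power series ring $O$. Denote its labels by $a_{pq}$ and its top algebra by $Z$. By Lemma \ref{lem_exist}, this tower comes from an arborescent family. Let $\Lambda$ be the endomorphism algebra of the family. By Proposition \ref{prop_family}, the reduction of $\Lambda$ is $\End(T)$ and the centre of $\Lambda$ is $Z$.

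The object $E=\Phi^{-1}(\wt T)$ is a tilting complex over $\End(T)$, and $\Phi$ identifies $\End(E)$ with $\End(\wt T)$. Theorem \ref{thm_Rickard} provides an $O$-algebra $\wt\Lambda$, free of finite rank, with reduction $\End(\wt T)$ and with centre isomorphic to $Z$. By Lemma \ref{lem_deform}, $\wt\Lambda$ comes from an arborescent family, whose tower reduces to the tower of $\wt\aA$. Denote its labels by $\wt a_{pq}$ and its top algebra by $\wt Z$. By Proposition \ref{prop_family}(3), we have obtained an isomorphism of $O$-algebras
$$
\psi\colon Z\xrightarrow{\ \simeq\ }\wt Z.
$$
It is given by the action of $Z$ on a lift of $E$. So its reduction $\phi$ satisfies $\Phi(z_E)=\phi(z)_{\Phi(E)}$.

Next we show that the second tower is also generic. By Lemma \ref{lem_disc} and the unique factorization in $O$,
$$
\prod a_{pq}=(\textrm{unit})\cdot\prod\wt a_{pq}.
$$
The left hand side is a product of $n$ pairwise non-associate primes. The right hand side has $\wt n$ non-invertible factors. Hence $\wt n\le n$. The same argument for $\Phi^{-1}$ gives $n\le\wt n$. Thus $n=\wt n$, and the $\wt a_{pq}$ are pairwise non-associate primes.

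By Lemma \ref{lem_tower_graph}, $Z\subset O^K$ and $\wt Z\subset O^{\wt K}$ are the structure algebras of two moment graphs. These inclusions become equalities over the fraction field of $O$. So the projections are the only $O$-algebra homomorphisms from $Z$ and $\wt Z$ to $O$. Hence $\psi$ is induced by a bijection $K\to\wt K$. By Lemma \ref{lem_graph}, this bijection is an isomorphism of moment graphs.

Thus the two towers over $O$ come from two dismantlings of one moment graph. By Proposition \ref{prop_JH}, their reductions admit an isomorphism which induces $\phi$ on the top algebras. Proposition \ref{prop_arb}(3) completes the proof.
\end{proof}

\section{Geometric applications}

We attach an arborescent category to any composite of point blow-ups and compute its tower. The Torelli theorems then follow from Theorem \ref{thm_derived}. After that we relate the tower to the Arf closure, and deduce that every arborescent category is geometric.

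\subsection{The highest weight category of a sequence of point blow-ups}

Let $Y$ be a smooth variety of dimension at least two, and let $f\colon X\to Y$ be a composite of blow-ups of closed points. Every proper birational morphism of smooth surfaces has this form. Let $K$ be the set of centres, viewed as infinitely near points of $Y$. It determines $X$ as a variety over $Y$. We make $K$ a forest by putting $q\preceq p$ if $q$ is equal or infinitely near to $p$.

Let $X_p\to Y$ be the result of blowing up only the points $s\succeq p$. Let $E_p\subset X_p$ be the last exceptional divisor and $g_p\colon X\to X_p$ the induced morphism. Put
$$
R_p=g_p^*E_p,\qquad D_p=\sum_{q\preceq p}R_q,\qquad D'_p=D_p-R_p=\bigsqcup_{q\lessdot p}D_q,
$$
$$
\Delta_p=\oO_{R_p}(R_p),\qquad \nabla_p=\oO_{R_p}(D_p),\qquad T_p=\oO_{D_p}(D_p).
$$
Let $\cC_f^\circ\subset\dD^b(X)$ be the triangulated subcategory generated by the $\Delta_p$, and let $\sA_f^\circ=\cC_f^\circ\cap\Coh(X)$. For surfaces, $\cC^\circ_f=\cC_f$ and $\sA^\circ_f=\sA_f$, and the sheaves above are the standard, costandard and tilting objects of \cite[Theorem 1.4]{BB2}.

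We denote by $\oO_p$ the local ring of the infinitely near point $p$, and by $\fm_p$ its maximal ideal. Pull-back of functions gives a local homomorphism $\pi_p\colon\oO_p\to H^0(\oO_{D_p})$. For $q\lessdot p$, we fix a local equation $\xi_q\in\oO_q$ of $E_p$.

\begin{PROP}\label{prop_geom}
The category $\sA_f^\circ$ is arborescent, with standard objects $\Delta_p$, costandard objects $\nabla_p$ and indecomposable tilting objects $T_p$. The natural functor $K^b(\add T)\to\cC^\circ_f$ is an equivalence. The tower of $\sA^\circ_f$ is given by
$$
Z_p=H^0(\oO_{D_p}),\qquad \epsilon_p=(\pi_q(\xi_q))_{q\lessdot p}.
$$
For $a=(a_q)\in Z'_p$, the function $ae_p$ equals $a_q\xi_q$ near $D_q$ and vanishes on $D_p\setminus D'_p$.
\end{PROP}
\begin{proof}
If $q\prec p$, then $g_p$ maps $R_q$ to a point. If $p$ and $q$ are incomparable, then $R_p\cap R_q=\emptyset$. Hence
\begin{equation}\label{eqtn_trivial}
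\oO_X(R_p)\textrm{ is trivial in a neighbourhood of }R_q\textrm{ unless }p\preceq q.
\end{equation}
The filtrations $\oO_X\subset\oO_X(R_p)\subset\oO_X(D_p)$ and $\oO_X\subset\oO_X(D'_p)\subset\oO_X(D_p)$ now give sequences \eqref{eqtn_seq}. In them $v_p$ is the inclusion, and $u_p$ is given near $D_q$ by the multiplication by $\xi_q$. In particular, $T_p$ and $\nabla_p$ lie in $\cC_f^\circ$.

We have $\Delta_p=Lg_p^*\oO_{E_p}(-1)$. So all objects of $\cC^\circ_f$ have zero cohomology, and
$$
\Hom^\bullet(\Delta_p,F)\cong H^\bullet(X,F(-R_p))\qquad\textrm{for }F\in\cC^\circ_f.
$$
By \eqref{eqtn_trivial}, $\Hom^\bullet(\Delta_p,\Delta_q)$ and $\Hom^\bullet(\Delta_p,\nabla_q)$ vanish unless $p\preceq q$. Also $\Hom^\bullet(\Delta_p,\Delta_p)=H^\bullet(\oO_{E_p})=\kk$. So the $\Delta_p$ form an exceptional sequence for any total order refining $\preceq$.

For $r\prec q$ we have $Rg_{q*}\Delta_r=0$. It follows that $Rg_{q*}\oO_X(\sum_{r\in S}R_r)=\oO_{X_q}$ for every subset $S\subset K_q\setminus q$. Indeed, by \eqref{eqtn_trivial}, the removal of a minimal element $r$ from $S$ gives a subsheaf with quotient $\Delta_r$. The projection formula now yields
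$$
\Hom^\bullet(\Delta_q,\nabla_q)=H^\bullet(\oO_{E_q})=\kk,\qquad
\Hom^\bullet(\Delta_p,\nabla_q)=H^\bullet(\oO_{E_q}(-1))=0\ \textrm{ for }p\prec q.
$$
Thus $(\nabla_p)$ is the left dual sequence, and $\sA^\circ_f$ is highest weight by Theorem \ref{thm_BB}(1). The same equalities and \eqref{eqtn_seq} show that $T$ has no higher self-extensions on $X$. As $T$ generates $\cC^\circ_f$, we get $K^b(\add T)\simeq\cC^\circ_f$.

Finally, $T_p$ is a line bundle on $D_p$, so $\End(T_p)=H^0(\oO_{D_p})$. The formulas for $\epsilon_p=u_pv_p$ and $ae_p=v_pau_p$ follow from the description of $u_p$ and $v_p$. The function $\xi_q$ vanishes on the support of $D_q$, so $\epsilon_p$ is nilpotent, and Proposition \ref{prop_arb}(2) applies.
\end{proof}

We call this tower the \emph{Arf tower of $f$}. Its maps $\rho_p$ are the restrictions of functions from $D_p$ to $D'_p$. An element $g\in\fm_p$ vanishes on $R_p$, and $g/\xi_q\in\oO_q$ for $q\lessdot p$. Hence
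\begin{equation}\label{eqtn_pi}
\pi_p(g)=\big(\pi_q(g/\xi_q)\big)_{q\lessdot p}\;e_p\qquad\textrm{for }g\in\fm_p.
\end{equation}

\subsection{Torelli theorems}

\begin{THM}\label{thm_absolute}
Let $f$ and $\wt f$ be composites of point blow-ups of smooth varieties of dimension at least two. The following conditions are equivalent:
\begin{enumerate}
\item $\cC^\circ_f\simeq\cC^\circ_{\wt f}$ as triangulated categories;
\item $\sA^\circ_f\simeq\sA^\circ_{\wt f}$ as abelian categories;
\item the Arf towers of $f$ and $\wt f$ are isomorphic.
\end{enumerate}
For morphisms of surfaces, these conditions imply that $f$ and $\wt f$ have isomorphic weighted dual graphs.
\end{THM}
\begin{proof}
By Proposition \ref{prop_geom}, $\cC^\circ_f\simeq\dD^b(\sA^\circ_f)$. So (2) implies (1), and (1) implies (3) by Theorem \ref{thm_derived}. Condition (3) implies (2) by Proposition \ref{prop_arb}(3).

For surfaces, the simple objects of $\sA_f$ are the sheaves $\oO_{C_i}(-1)$ on the irreducible exceptional curves, see \cite[Section 5.3]{BB2}. The Euler form of $\dD^b(\sA_f)\simeq\cC_f$ takes the values $-C_i\cdot C_j$ on them. Hence $\sA_f$ determines the intersection matrix.
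\end{proof}

Every object of $\cC^\circ_f$ is a direct sum of objects supported over single points of $Y$. So the product of the local rings of the closed points of $Y$ acts on all spaces of morphisms in $\cC^\circ_f$. We call a functor \emph{$Y$-linear} if it is linear over this ring.

\begin{THM}\label{thm_torelli}
Let $f\colon X\to Y$ and $\wt f\colon\wt X\to Y$ be composites of point blow-ups of a smooth variety $Y$ of dimension at least two. If there is a $Y$-linear exact equivalence $\cC^\circ_f\simeq\cC^\circ_{\wt f}$, then $X\cong\wt X$ over $Y$.
\end{THM}
\begin{proof}
Let $p\mapsto\wt p$, $(\phi_p)$, $(c_p)$ be the isomorphism of towers given by Theorem \ref{thm_derived}. We show, by descending induction in $K$, that
\begin{equation}\label{eqtn_claim}
\wt p=p\ \textrm{ as infinitely near points of }Y,\qquad\textrm{and}\qquad\phi_p\circ\pi_p=\wt\pi_{\wt p}.
\end{equation}
Then $f$ and $\wt f$ have the same centres, which proves the theorem.

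Germs of functions on $Y$ act on $\cC^\circ_f=K^b(\add T)$ through the top algebra $Z$, by means of the maps $\pi_p$ for the roots $p$. The algebra $\wt Z$ acts faithfully on $\wt T$. Hence the last assertion of Theorem \ref{thm_derived} and the $Y$-linearity of the equivalence show that $\phi\colon Z\to\wt Z$ is linear over the product of the local rings of $Y$. This is \eqref{eqtn_claim} for the roots.

Assume \eqref{eqtn_claim} for $p$, and let $q\lessdot p$. Both $q$ and $\wt q$ are points of $E_p$. Apply $\phi_p$ to \eqref{eqtn_pi}, use \eqref{eqtn_iso}, and compare the result with \eqref{eqtn_pi} for $\wt f$. We obtain
\begin{equation}\label{eqtn_compare}
c\cdot\phi_q\big(\pi_q(g/\xi_q)\big)=\wt\pi_{\wt q}(g/\wt\xi_{\wt q})\qquad\textrm{for all }g\in\fm_p,
\end{equation}
where the unit $c\in\wt Z_{\wt q}$ does not depend on $g$. Pass to the residue field of $\wt Z_{\wt q}$. We see that the non-zero functionals $g\mapsto(g/\xi_q)(q)$ and $g\mapsto(g/\wt\xi_{\wt q})(\wt q)$ on $\fm_p/\fm_p^2$ are proportional. They are the tangent vectors at $p$ which represent $q$ and $\wt q$. Hence $q=\wt q$.

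Choose $g_0\in\fm_p$ such that $g_0/\xi_q$ is a unit of $\oO_q$. Dividing \eqref{eqtn_compare} by the same equality for $g_0$, we find that $\phi_q\circ\pi_q$ and $\wt\pi_{\wt q}$ agree on all fractions $g/g_0$ with $g\in\fm_p$. These fractions include the elements of $\oO_p$, and $\oO_q$ is a localization of the ring which they generate. So \eqref{eqtn_claim} holds for $q$.
\end{proof}

\subsection{Null categories and Arf closures of curves}

Let $C$ be a reduced formal curve in $Y$ at a point $y$. We say that $f$ is \emph{adapted} to $C$ if every $p\in K$ lies on the corresponding strict transform of $C$, and the strict transform of $C$ on $X$ is regular.

In this situation, let $B_p$ be the complete local ring at $p$ of the strict transform of $C$. Put $A_p=\Arf(B_p)$, and denote by $\ol A_p$ the normalization. It is the ring of functions on the part of the strict transform on $X$ which lies over $p$. Let $\fd_p\subset\ol A_p$ be the ideal cut out by $D_p$. The blow-up of $A_p$ is
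$$
A_p^1=\prod_{q\lessdot p}A_q\times L_p,
$$
where the regular ring $L_p$ corresponds to the branches through $p$ which pass through no child of $p$. Let $x_p$ be a generator of the ideal of $E_p$ in $B_p^1$, with components $\xi_q$ at the points $q\lessdot p$. Then
\begin{equation}\label{eqtn_Ad}
A_p=\kk+x_pA^1_p,\qquad \fd_p=x_p\Big(\prod_{q\lessdot p}\fd_q\times L_p\Big).
\end{equation}

\begin{PROP}\label{prop_arf}
If $f$ is adapted to $C$, the restriction of functions to the curve gives isomorphisms $Z_p\cong A_p/\fd_p$. They take $\epsilon_p$ to the class of $x_p$ and $ae_p$ to $ax_p$.
\end{PROP}
\begin{proof}
By Proposition \ref{prop_geom}, the restriction $Z_p\to\ol A_p/\fd_p$ takes $\lambda+ae_p$ to $\lambda+ax_p$. By induction, $Z'_p=\prod_{q\lessdot p}A_q/\fd_q$. Since $x_p$ is a non-zero-divisor in the radical of $\ol A_p$, the claim follows from \eqref{eqtn_Ad}.
\end{proof}

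This leads to an explicit model for the Ringel dual category. Endomorphism rings of chains of overrings of a curve singularity were studied in \cite{Leu}.

\begin{PROP}\label{prop_auslander}
Let $C$ be singular, and let $K$ be the set of all infinitely near singular points of $C$. Put $A=A_y$. Then $\End(T)$ is the quotient of $\End_A(\bigoplus_{p\in K}A_p)$ by the ideal of homomorphisms which factor through $\add\ol A$.
\end{PROP}
\begin{proof}
Each $A_p$ is singular, so $A_p\neq A_p^1$. Hence every $A_p^1$-submodule of $A_p$ lies in the maximal ideal $x_pA^1_p$. By \eqref{eqtn_Ad} and induction, $\fd_p$ is therefore the largest $\ol A$-submodule of $A_p$. As $\fd_p\cong\ol A_p$, a homomorphism $A_q\to A_p$ factors through $\add\ol A$ if and only if it takes values in $\fd_p$.

In the quotient category, $L_p=0$ and $A_p^1=\bigoplus_{q\lessdot p}A_q$. Let $u_p\colon A_p\to A^1_p$ be the inclusion and $v_p$ the multiplication by $x_p$. All homomorphisms between our modules are given by elements of the total ring of fractions of $A$. This gives (T1). It also shows that, for $q\preceq p$, the space of morphisms $A_p\to A_q$ in the quotient category is $A_q/\fd_q$. Hence the first half of (T2), and (T3) and (T4), hold. For $q\prec p$, the image of a homomorphism $A_q\to A_p$ is an $A^1_p$-module. So the homomorphism factors uniquely through $v_p$, and \eqref{eqtn_Ad} gives the second half of (T2).

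Thus $(A_p)$ is an arborescent family. By Proposition \ref{prop_arf}, its tower is the tower of $f$. It remains to apply Proposition \ref{prop_family}(2).
\end{proof}

The \emph{level} of an infinitely near point is the number of blow-ups which precede it. For $C$ as above, let $f_N$ be the blow-up of all infinitely near points of $C$ of level less than $N$. Recall that the delta invariant of $C=\Spec B$ is $\dim_\kk\ol B/B$.

\begin{THM}\label{thm_curves}
Let $C\subset Y$ and $\wt C\subset\wt Y$ be reduced formal curves with delta invariants at most $\delta$, and let $N>3\delta$. Then $\cC^\circ_{f_N}\simeq\cC^\circ_{\wt f_N}$ if and only if the Arf closures $A$ and $\wt A$ of $C$ and $\wt C$ are isomorphic.
\end{THM}
\begin{proof}
Each round of blow-ups decreases the delta invariant as long as it is positive. So the strict transforms are regular from level $\delta$ on, and $f_N$, $\wt f_N$ are adapted. By Theorem \ref{thm_absolute}, we have to show that the towers are isomorphic if and only if $A\cong\wt A$.

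The rings $A_p$ are the local rings of the successive blow-ups of $A$, see Section \ref{ssec_arf}. Up to a unit of $A_p^1$, the element $x_p$ is determined as a generator of the maximal ideal of $A_p$ over $A^1_p$. By \eqref{eqtn_Ad} and Proposition \ref{prop_arf}, the tower of $f_N$ depends only on $A$ and $N$.

Conversely, put $M=N-\delta>2\delta$, and let $\fr$ be the radical of $\ol A$. The points $q$ of level $\delta$ correspond to the branches of $C$. For them, $A_q\cong\kk[[s]]$ and $\fd_q=(s^M)$. So the composite of the maps $\rho$ from the root to level $\delta$ is the natural map
$$
A/\fd_y\longrightarrow\ol A/\fr^M .
$$
The conductor of $C$ has colength at most $2\delta$ in $\ol A$. Hence $\fr^M\subset A$, and the image of this map is $A/\fr^M$. The same holds for $\wt C$. An isomorphism of towers preserves levels and commutes with the maps $\rho$. So it identifies the truncated normalizations of the two curves, together with the images of $A$ and $\wt A$ in them. Any isomorphism between products of copies of $\kk[s]/(s^M)$ lifts to the products of copies of $\kk[[s]]$. Such a lift takes $A$ onto $\wt A$.
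\end{proof}

\subsection{All arborescent categories are geometric}

\begin{THM}\label{thm_characterization}
A highest weight category is arborescent if and only if it is equivalent, as a highest weight category, to $\sA^\circ_f$ for a composite $f$ of point blow-ups of a smooth variety. Passing to the tower gives a bijection between the derived equivalence classes of arborescent categories and the isomorphism classes of Arf towers over $\kk$.
\end{THM}
\begin{proof}
By Propositions \ref{prop_arb} and \ref{prop_geom} and Theorem \ref{thm_derived}, it remains to show that every tower $(Z_p,\epsilon_p)$ over $\kk$ is the tower of some $f$.

We construct complete local rings $A_p$ of reduced curves, with surjections $A_p\to Z_p$. If $p$ has no children, take $\kk[[s]]\to\kk$. Otherwise, put $A_p^1=\prod_{q\lessdot p}A_q$. The kernel of $A^1_p\to Z'_p$ has finite colength, so $\epsilon_p$ lifts to a non-zero-divisor $x_p$ in the radical of $A^1_p$. Put $A_p=\kk+x_pA_p^1$, and send $\lambda+x_pa$ to $\lambda+\ol ae_p$, where $\ol a$ is the image of $a$ in $Z'_p$. The ring $A_p$ is local and has finite codimension in $A_p^1$, and its blow-up is $A_p^1$. By \eqref{eqtn_arf} and induction, it is its own Arf closure.

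For large $d$, embed the curves $\Spec A_p$, for the roots $p$, as formal curves at distinct points of $\mathbb{A}^d$. Then every element of the forest becomes an infinitely near point of one of these curves. Let $f$ be the blow-up of all these points. Over each root, $f$ is adapted to the corresponding curve. The kernels of the maps $A_p\to Z_p$ satisfy the recursion \eqref{eqtn_Ad}, so they are the ideals $\fd_p$. By Proposition \ref{prop_arf}, the tower of $f$ is isomorphic to the given one.
\end{proof}

\subsection{Examples}

In the following examples $Y$ is a surface.

\begin{EXM}\label{exm_star}
Blow up a point $p$, and then $n$ distinct points of $E_p$. Then $Z'_p=\kk^n$ and $\epsilon_p=0$. The tower does not depend on the points, and neither does $\cC_f$. So for $n\geq4$ the category $\cC_f$ alone does not determine even the formal isomorphism class of $f$. The points are recovered from the action of $Y$: by \eqref{eqtn_pi}, they are the components of the map $\fm_p/\fm_p^2\to\kk^ne_p$.
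\end{EXM}

\begin{EXM}
Let $K$ be a chain $r\prec q\prec p$. Then $Z_q=\kk[e_q]/(e_q^2)$, and there are two towers, with $\epsilon_p=e_q$ and with $\epsilon_p=0$. By \eqref{eqtn_pi}, the second one occurs exactly when $r$ lies on the strict transform of $E_p$. In this case the top algebra is $\kk[x,y]/(x,y)^2$, as in Example \ref{exm_star} with $n=2$. These two null categories have isomorphic centres and isometric Euler forms. They are not equivalent, by Theorem \ref{thm_absolute}. So the undeformed centre would not suffice for the proof of Theorem \ref{thm_derived}.
\end{EXM}

\begin{EXM}\label{exm_moduli}
Assume that $\operatorname{char}\kk\neq7$. For $c\in\kk$, consider the plane branch
$$
x=s^7,\qquad y_c=s^{11}+s^{12}+cs^{13}.
$$
Its multiplicity sequence is $7,4,3,1,\ldots$, so the weighted dual graph of $f_N$ does not depend on $c$. Formula \eqref{eqtn_arf} gives the Arf closure
$$
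A_c=\kk+\kk x+\kk y_c+s^{14}\kk[[s]].
$$
An isomorphism $A_c\to A_{c'}$ extends to an automorphism $\sigma$ of $\kk[[s]]$. As $\sigma(s)^7\in A_{c'}$, we have $\sigma(s)\equiv\lambda s\bmod s^5$ for some $\lambda\in\kk^*$. Then
$$
\sigma(y_c)\equiv\lambda^{11}(s^{11}+\lambda s^{12}+c\lambda^2s^{13})\bmod s^{14},
$$
which forces $\lambda=1$ and $c=c'$. By Theorem \ref{thm_curves}, for large $N$ we obtain a one-parameter family of pairwise inequivalent triangulated null categories with the same weighted dual graph.
\end{EXM}

\end{document}
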